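# The center of a quantum group at a root of unity: a short uniform proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Concini, Kac and Procesi described the center of a quantized enveloping algebra at an odd root of unity, and Tanisaki treated the remaining orders. We prove their theorem, including its geometric form, by one argument for all orders and all types. The main step is a congruence propagated along a reduced word for the longest element of the Weyl group. It determines both the center of the associated graded algebra and the leading terms of the quantum Casimir elements, and so gives a basis of the center. No normality theorem and no computation of the PI degree is needed.

## 1. The theorem

### 1.1 Notation

Let $\Delta$ be an irreducible reduced root system with simple roots $\alpha_i$ and fundamental weights $\omega_i$ ($i\in I$), Weyl group $W$, root lattice $Q$ and weight lattice $P$. Normalize the invariant form so that $(\beta,\beta)=2$ for short roots. Put
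$$d_\beta=(\beta,\beta)/2,\quad d=\max_\beta d_\beta,\quad \rho=\sum_i\omega_i,\quad c_{ij}=(\alpha_i^\vee,\alpha_j),\quad \lambda_i=(\lambda,\alpha_i^\vee).$$

Let $\zeta\in\mathbb C$ be a primitive $\ell$-th root of unity. As in [T], we assume only that **the order of $\zeta^2$ exceeds $d$**. Let $\ell_\beta$ and $r_\beta$ be the orders of $\zeta^{d_\beta}$ and $\zeta^{2d_\beta}$. We write $d_i,\ell_i,r_i$ when $\beta=\alpha_i$. The assumption gives
$$r_i\ge2,\qquad r_i\ge 1-c_{ij}.\tag{1}$$

We use four lattices:
$$\begin{aligned}
Q'&=\textstyle\bigoplus\mathbb Zr_i\alpha_i=\{\gamma\in Q:\zeta^{2(P,\gamma)}=1\},&
P'&=\textstyle\bigoplus\mathbb Zr_i\omega_i=\{\mu\in P:\zeta^{2(\mu,Q)}=1\},\\
Q''&=\textstyle\bigoplus\mathbb Z\ell_i\alpha_i=\{\gamma\in Q:\zeta^{(P,\gamma)}=1\},&
P''&=\textstyle\bigoplus\mathbb Z\ell_i\omega_i=\{\mu\in P:\zeta^{(\mu,Q)}=1\}.
\end{aligned}$$
They are $W$-stable. They satisfy $2Q'\subset Q''\subset Q'\subset P'$, $\,2P'\subset P''\subset P'$ and $Q''\subset P''$. For simple roots $\beta$, and hence for all roots,
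$$n\beta\in Q'\iff r_\beta\mid n\iff \ell_\beta\mid 2n,\qquad \ell_\beta\beta\in Q'',\qquad (P'',\beta^\vee)\subset\ell_\beta\mathbb Z.\tag{2}$$
The set $\Delta'=\{r_\beta\beta\}$ is a root system with simple roots $\alpha_i'=r_i\alpha_i$, Weyl group $W$, root lattice $Q'$ and weight lattice $P'$ [L, 2.2.4–2.2.5].

Let $U$ be the simply connected quantized enveloping algebra over $\mathbb Q(q)$, with generators $e_i,f_i,k_\mu$ ($\mu\in P$) and $q_i=q^{d_i}$. We follow the conventions of [Ja]. Fix a reduced word $w_0=s_{i_1}\cdots s_{i_N}$ and put $w_j=s_{i_1}\cdots s_{i_j}$ and $\beta_j=w_{j-1}\alpha_{i_j}$. Using the braid automorphisms $T_i$, put
$$e_{\beta_j}=T_{i_1}\cdots T_{i_{j-1}}(e_{i_j}),\qquad E_j=(q_{i_j}-q_{i_j}^{-1})e_{\beta_j},\qquad E^a=E_N^{a_N}\cdots E_1^{a_1}.$$
Define $f_{\beta_j},F_j,F^b$ in the same way. The *monomials* $F^bk_\mu E^a$ are a basis of the De Concini–Procesi form $U_{\mathbb A}$ over $\mathbb A=\mathbb Q[q^{\pm1}]$ [DP, §12]. Let $U_\zeta=\mathbb C\otimes_{\mathbb A}U_{\mathbb A}$, where $q\mapsto\zeta$.

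For $a\in\mathbb Z^N$ put $|a|=\sum a_j\beta_j$, and call $a$ *divisible* if $r_{i_j}\mid a_j$ for all $j$. Let $C\subset U_\zeta$ be the span of the monomials with $a,b$ divisible and $\mu\in P'$. This is the image of the dual Frobenius map of [T] (see Remark 1). Define:

* $Z$, the center of $U_\zeta$;
* $Z_{\rm Fr}=C\cap Z$;
* $Z_{\rm Har}$, the $\mathbb C$-span of the image of the center of $U_{\mathbb A}$;
* $R=Z_{\rm Fr}\cap Z_{\rm Har}$.

### 1.2 Statement

Let $H=\operatorname{Spec}\mathbb C[P]$ and $H'=\operatorname{Spec}\mathbb C[P']$, with characters written $t^\eta$. In the quotient $H/W$, the group $W$ acts by
$$w\circ t^\eta=\zeta^{(2\rho,\,w\eta-\eta)}t^{w\eta}.$$
On $\mathbb C[P']$ this is the ordinary action, so the inclusion $P'\subset P$ induces a map $H/W\to H'/W$.

Let $G'$ be the simply connected group with root system $\Delta'$, maximal torus $H'$ and opposite maximal unipotent subgroups $N^\pm$. Put
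$$K=\{(u^{-1}h,\;vh^{-1}):u\in N^+,\ h\in H',\ v\in N^-\},\qquad \kappa(g_1,g_2)=g_1g_2^{-1}\in G'.$$
The group
$$\Gamma=\operatorname{Hom}(Q'/Q'',\pm1)\times\operatorname{Hom}(P'/P'',\pm1)$$
acts on $K$. The first factor lies in the adjoint torus and acts by conjugation. The second lies in $H'$ and translates $h$. Composing $\kappa$ with the adjoint quotient $G'\to H'/W$ gives a map $K/\Gamma\to H'/W$. Remark 2 compares $\Gamma$ with the group in [T], whose definition needs a small correction when $d=2$ and $4\mid\ell$.

Let $P_{\rm res}=\{\lambda\in P:0\le\lambda_i<r_i\text{ for all }i\}$. For dominant $\lambda$, let $z_\lambda\in Z_{\rm Har}$ be the usual quantum Casimir element, recalled in (4) below.

**Theorem.**

**(A)** *$Z$ is a free $Z_{\rm Fr}$-module with basis $\{z_\lambda:\lambda\in P_{\rm res}\}$.*

**(B)** *Multiplication $Z_{\rm Fr}\otimes_RZ_{\rm Har}\to Z$ is an isomorphism.*

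**(C)** *There are isomorphisms $Z_{\rm Fr}\cong\mathbb C[K/\Gamma]$, $Z_{\rm Har}\cong\mathbb C[H/W]$ and $R\cong\mathbb C[H'/W]$ under which the two inclusions of $R$ are the pullbacks along the maps above. Hence*
$$Z\cong\mathbb C\big[(K/\Gamma)\times_{H'/W}(H/W)\big].$$

### 1.3 Earlier proofs, and what is new

Parts (B) and (C) are Tanisaki's main theorem [T, Theorem 5.4]. For $\ell$ odd and prime to $d$ they are due to De Concini, Kac and Procesi [DKP1].

Following [DKP1], the proof in [T] shows that the tensor product is a normal domain with the same fraction field as $Z$. Normality uses Serre's criterion, the Hochster–Eagon theorem, and smoothness of the adjoint quotient map outside codimension two. The comparison of fraction fields uses the Pittie–Steinberg and Quillen–Suslin theorems, PI theory, and the elementary divisor computations of [DKP2] and Beck [B]. The geometric form also uses the Kang–Kashiwara–Oh comparison of $U_q$ with $U_{-q}$ and its compatibility with the braid group.

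There are two recent treatments. Losev, Tsymbaliuk and Vu [LTV] prove the analogous theorem for a modified "even part" algebra, in close analogy with [DKP1, DKP2]. Song and Zhang [SZ] treat iquantum groups, which include quantum groups, for $\ell$ odd and prime to $d$. They show that the center is generated by the Frobenius center and the specialized generic center. Their method is to compute leading terms explicitly and compare them with the center of an associated graded algebra.

Section 3 has the same leading-term strategy as [SZ]. The exponent vectors $a(\lambda)$ used there go back to the degree computations of De Concini, Kac and Procesi (see [DP, §10]). The new points are these.

1. One short induction (Lemma 1) controls the center of the graded algebra for every $\ell$. It replaces the elementary divisor computations and has no cases.
2. The leading term of $z_\lambda$ needs no separate computation. Centrality and the same lemma force it (Lemma 3).
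3. The resulting basis gives the tensor product decomposition directly, at even orders too. The geometric identification is a single explicit formula, (12).

None of the tools listed above for [T] is used, and no result of [T], [LTV] or [SZ] is used. The PI degree becomes a corollary (Remark 3). The sign twist in Section 5 is a standard device; see Scheunert [Sch] and [L, 33.2].

## 2. Standard facts

We use four textbook facts about quantum groups. None of them concerns the center at a root of unity.

**(F1) The De Concini–Kac filtration** ([DK, §1.7], [DP, §§9–10]). Give $F^bk_\mu E^a$ the degree $(\operatorname{ht}(|a|+|b|),a,b)\in\mathbb N^{2N+1}$, ordered lexicographically with the height first. This is a well-ordering, and it defines an algebra filtration of $U_\zeta$. In $\operatorname{gr}U_\zeta$ the monomials form a basis, every $E_j$ commutes with every $F_p$, and
$$\begin{gathered}
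E_pE_j=\zeta^{(\beta_p,\beta_j)}E_jE_p,\qquad F_pF_j=\zeta^{(\beta_p,\beta_j)}F_jF_p\qquad(p<j),\\
k_\mu E_j=\zeta^{(\mu,\beta_j)}E_jk_\mu,\qquad k_\mu F_j=\zeta^{-(\mu,\beta_j)}F_jk_\mu .
\end{gathered}\tag{3}$$
Thus $\operatorname{gr}U_\zeta$ and $U_\zeta$ are domains, and the *symbol* (top-degree part) is multiplicative. By (1), the formulas for $T_i^{\pm1}$ specialize at $\zeta$, so $U_\zeta$ is generated by the $e_i,f_i,k_\mu$.

**(F2) The Drinfeld pairing** ([Ja, Ch. 6 and 8.29–8.30], [L, 1.2, 1.4, 41.1]). Grade $U^+$ and $U^-$ by $|e_i|=|f_i|=\alpha_i$. Give $U^\pm\otimes U^\pm$ the product
$$(x_1\otimes x_2)(x_1'\otimes x_2')=q^{(|x_2|,|x_1'|)}x_1x_1'\otimes x_2x_2'.$$
There are algebra maps $D:U^\pm\to U^\pm\otimes U^\pm$ with $D(e_i^{(n)})=\sum_pq_i^{p(n-p)}e_i^{(p)}\otimes e_i^{(n-p)}$, and likewise for $f_i^{(n)}$. The Drinfeld pairing $\tau:U^+\times U^-\to\mathbb Q(q)$ is graded and nondegenerate. It satisfies $\tau(e_i,f_i)=(q_i^{-1}-q_i)^{-1}$ and
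$$\tau(x,yy')=\tau(Dx,y\otimes y'),\qquad\tau(xx',y)=\tau(x\otimes x',Dy).$$

Let $\{x_b\}\subset U^+$ and $\{y_a\}\subset U^-$ be the bases dual to $\{F^b\}$ and $\{E^a\}$. Up to factors $\pm q^n$, they are the divided power monomials $e_{\beta_N}^{(b_N)}\cdots e_{\beta_1}^{(b_1)}$ and $f_{\beta_N}^{(a_N)}\cdots f_{\beta_1}^{(a_1)}$. They are $\mathbb A$-bases of Lusztig's divided power forms of $U^\pm$. We write $L^\pm$ for the specializations of these forms at $\zeta$.

**(F3) The generic center** ([Ja, 6.20–6.26], [Jo, §7.1]). For a finite-dimensional weight module $M=\bigoplus_{\eta\in P}M_\eta$, put
$$z_M=\sum_{\eta\in P}\ \sum_{|a|=|b|}q^{(|a|-2\rho,\,\eta)}\operatorname{tr}(x_by_a\mid M_\eta)\;F^b\,k_{|a|-2\eta}\,E^a.\tag{4}$$
Write $z_\lambda$ for $z_M$ when $M$ is simple of highest weight $\lambda$. The $z_\lambda$, for $\lambda$ dominant, form a basis of the center of $U$.

Formula (4) is the expansion of the Drinfeld–Reshetikhin element $(\mathrm{id}\otimes\operatorname{tr}_M)\big((1\otimes k_{-2\rho})\mathcal R\mathcal R_{21}\big)$. Here $\mathcal R=\Theta\,q^{-(\mathrm{wt},\mathrm{wt})}$ and $\Theta=\sum F^b\otimes x_b=\sum y_a\otimes E^a$. For $\mathfrak{sl}_2$ it gives $z_\omega=FE+qk_\alpha+q^{-1}k_{-\alpha}$.

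**(F4) Weyl modules and Lusztig's Frobenius map** ([L, Ch. 31, 35.1.7, 35.1.9]). At $q=\zeta$, a *module* means a finite-dimensional unital module over Lusztig's modified algebra $\dot U_\zeta$. It is $P$-graded and $L^\pm$ act on it, so (4) defines $z_M\in U_\zeta$. The Weyl modules $M(\lambda)$ are the specializations of the standard lattices in the generic simple modules. Their classes form a basis of the Grothendieck group.

Consider also Lusztig's quantum group for $\Delta'$, with the parameters $\varepsilon_i=\zeta^{d_ir_i^2}=\pm1$ in place of the $q_i$. Its halves $L'^{\pm}$ are generated by elements $e_i'$, respectively $f_i'$, of degree $\alpha_i'$. These satisfy the quantum Serre relations. The halves have the same graded dimensions as $U(\mathfrak n^\pm)$, where $\mathfrak n^\pm=\operatorname{Lie}N^\pm$. Its Weyl modules $M'(\lambda)$, for dominant $\lambda\in P'$, have the characters of the simple $G'$-modules $V(\lambda)$. On their weight space of weight $\mu$, one has $[e_i',f_j']=\delta_{ij}[\mu_i/r_i]_{\varepsilon_i}$.

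By (1), there are graded algebra surjections $\operatorname{Fr}:L^\pm\to L'^\pm$. They send $e_i^{(n)}$ to $e_i'^{(n/r_i)}$ if $r_i\mid n$ and to $0$ otherwise, and likewise for $f_i^{(n)}$. Through them, $M'(\lambda)$ becomes a $\dot U_\zeta$-module with the same weight spaces.

## 3. A basis of the center: proof of (A)

Let $\Lambda$ be the group of triples $(b,\mu,a)\in\mathbb Z^N\times P\times\mathbb Z^N$ such that $|a|-|b|\in Q''$ and, for every $j$,
$$\Big(\beta_j,\ \mu+\sum_{p<j}a_p\beta_p-\sum_{p>j}a_p\beta_p\Big)\in\ell\mathbb Z,\qquad
\Big(\beta_j,\ -\mu+\sum_{p<j}b_p\beta_p-\sum_{p>j}b_p\beta_p\Big)\in\ell\mathbb Z.\tag{5}$$
Let $\Lambda^+$ be the subset where $a,b\in\mathbb N^N$. By (3), the three conditions say that $F^bk_\mu E^a$ commutes in $\operatorname{gr}U_\zeta$ with the $k_\lambda$, the $E_j$ and the $F_j$, respectively. So the monomials with exponent in $\Lambda^+$ are a basis of the center of $\operatorname{gr}U_\zeta$.

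**Lemma 1.** *If $(b,\mu,a)\in\Lambda$ and $i_j=i$, then*
$$2a_j\equiv(|a|-\mu,\alpha_i^\vee),\qquad 2b_j\equiv(|b|+\mu,\alpha_i^\vee)\pmod{\ell_i}.$$

*Proof.* Put $\xi^{(j)}=|a|-\mu-2\sum_{p\le j}a_p\beta_p$. The first condition in (5) reads $(\beta_j,\xi^{(j-1)}-a_j\beta_j)\in\ell\mathbb Z$, that is,
$$2a_j\equiv(\xi^{(j-1)},\beta_j^\vee)\pmod{\ell_{\beta_j}}.$$
By (2), it follows that $\xi^{(j)}=\xi^{(j-1)}-2a_j\beta_j\equiv s_{\beta_j}\xi^{(j-1)}$ modulo $P''$. Since $s_{\beta_j}w_{j-1}=w_j$ and $P''$ is $W$-stable, induction gives $\xi^{(j)}\equiv w_j\xi^{(0)}$ modulo $P''$. Therefore
$$2a_j\equiv(w_{j-1}\xi^{(0)},\,w_{j-1}\alpha_i^\vee)=(|a|-\mu,\alpha_i^\vee)\pmod{\ell_i}.$$
For $b$, replace $\mu$ by $-\mu$. ∎

**Lemma 2** (compare [DK, §3.1]). *If $a,b\in\mathbb N^N$ are divisible, then $F^bk_\mu E^a$ commutes with each generator of $U_\zeta$ up to the same scalar as in $\operatorname{gr}U_\zeta$. It is central if and only if $(b,\mu,a)\in\Lambda$, which is equivalent to*
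$$|a|-|b|\in Q''\quad\text{and}\quad\mu-|b|\in P''.\tag{6}$$
*These central monomials form a basis of $Z_{\rm Fr}$.*

*Proof.* Call an element *skew-central* if it commutes with each of the $e_i,f_i,k_\lambda$ up to a nonzero scalar. Products of skew-central elements are skew-central.

The element $e_i^{r_i}$ commutes with all $f_j$, because $[e_i^n,f_i]$ is a multiple of $[n]_{q_i}$. For $j\ne i$ and $n\ge1-c_{ij}$, the Serre relation gives
$$0=(\operatorname{ad}e_i)^n(e_j)=\sum_p(-1)^pq_i^{p(n-1+c_{ij})}\begin{bmatrix}n\\p\end{bmatrix}_{q_i}e_i^{n-p}e_je_i^p .$$
By (1) we may take $n=r_i$. At $q=\zeta$ only the terms $p=0$ and $p=n$ survive. So $e_i^{r_i}$ is skew-central, and likewise $f_i^{r_i}$.

Each $T_i$ preserves skew-centrality. Indeed, $T_i^{-1}$ sends a generator to a combination of words that are rearrangements of one another, and a skew-central element commutes with all these words up to the same scalar. Hence $F^bk_\mu E^a$ is skew-central for divisible $a,b$. Taking symbols identifies the scalars.

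For divisible $a,b$, the conditions (5) reduce by (2) to $\mu-|a|\in P''$ and $\mu+|b|\in P''$. As $2|b|\in Q''$, this gives (6). Note that (6) forces $\mu\in P'$.

Finally, let $\sum c_mm\in C$ be central, where $m$ runs over monomials. Let $g$ be a generator and write $gm=\theta_m mg$. Then $\big(\sum c_m(\theta_m-1)m\big)g=0$, so $\theta_m=1$ whenever $c_m\ne0$. ∎

For $\lambda\in P$ put $\lambda^*=-w_0\lambda$ and $a(\lambda)=(\lambda_{i_1},\dots,\lambda_{i_N})$. Since $w_{j-1}\lambda-w_j\lambda=\lambda_{i_j}\beta_j$, we have $|a(\lambda)|=\lambda+\lambda^*$. The involution $*$ preserves $P_{\rm res}$, because $-w_0$ permutes the simple roots and preserves their lengths.

The generic element $z_\lambda$ lies in $U_{\mathbb A}$, since $x_b$ and $y_a$ preserve the standard lattice. Its specialization $z_{M(\lambda)}\in Z_{\rm Har}$ is again denoted $z_\lambda$.

**Lemma 3.** *For $\lambda\in P_{\rm res}$, the symbol of $z_\lambda\in U_\zeta$ is a nonzero multiple of the monomial with exponent*
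$$v(\lambda)=\big(a(\lambda^*),\ \lambda^*-\lambda,\ a(\lambda)\big).$$
*In particular $v(\lambda)\in\Lambda^+$.*

*Proof.* Put $\nu=\lambda+\lambda^*$. In a nonzero term of (4), both $\eta$ and $\eta-|a|$ are weights of $M(\lambda)$. So $|a|\le\nu$, with equality only if $\eta=\lambda$.

Some term with $|a|=\nu$ is nonzero. Indeed, if $n=(w\lambda,\alpha_i^\vee)\ge0$, then $e_i^{(n)}f_i^{(n)}$ is the identity on the extremal line $M(\lambda)_{w\lambda}$. Following a reduced word for $w_0$, we obtain $x\in L^+$ and $y\in L^-$ of degree $\nu$ with $xy=1$ on $M(\lambda)_\lambda$. Expanding $x$ and $y$ in the bases $x_b$ and $y_a$ gives a nonzero trace.

Thus every monomial in the symbol has $|a|=|b|=\nu$ and $\mu=\nu-2\lambda=\lambda^*-\lambda$. The symbol is central, so Lemma 1 applies, with $|a|-\mu=2\lambda$ and $|b|+\mu=2\lambda^*$. It gives $a_j\equiv\lambda_{i_j}\pmod{r_{i_j}}$. Since $a_j\ge0$ and $\lambda\in P_{\rm res}$, we get $a_j\ge\lambda_{i_j}$ for all $j$. But $|a|=|a(\lambda)|$, so $a=a(\lambda)$. In the same way $b=a(\lambda^*)$. ∎

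**Proof of (A).** Let $\Lambda^+_{\rm div}$ consist of the triples in $\Lambda^+$ with $a,b$ divisible. We claim that
$$\Lambda^+=\bigsqcup_{\lambda\in P_{\rm res}}\big(v(\lambda)+\Lambda^+_{\rm div}\big).\tag{7}$$

Let $(b,\mu,a)\in\Lambda^+$. By Lemma 1, the residue of $a_j$ modulo $r_{i_j}$ depends only on $i_j$. Every $i\in I$ occurs in the reduced word. So there is a unique $\lambda\in P_{\rm res}$ such that $a-a(\lambda)$ is divisible. Put $(b',\mu',a')=(b,\mu,a)-v(\lambda)\in\Lambda$.

Since $a'$ is divisible, Lemma 1 gives $|a'|-\mu'\in P''$. Hence
$$|b'|+\mu'=(|b'|-|a'|)+2|a'|-(|a'|-\mu')\in P'',$$
and Lemma 1 shows that $b'$ is divisible too. The entries $a_j'$ and $b_j'$ are multiples of $r_{i_j}$ greater than $-r_{i_j}$, so they are nonnegative. This proves (7).

Now consider the elements $mz_\lambda\in Z$, where $m$ runs over the monomial basis of $Z_{\rm Fr}$ and $\lambda$ over $P_{\rm res}$. By Lemmas 2 and 3 and (7), their symbols form a basis of the center of $\operatorname{gr}U_\zeta$. So they are linearly independent. The symbol of any nonzero $z\in Z$ is central, so subtracting a combination of the $mz_\lambda$ lowers the degree of $z$. The degrees are well ordered, so the $mz_\lambda$ span $Z$. ∎

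## 4. The tensor product: proof of (B)

Let $\iota$ be the Harish-Chandra projection, which keeps the monomials with $a=b=0$. It is multiplicative on elements of weight zero. By (4),
$$\iota(z_M)=\sum_\eta(\dim M_\eta)\,q^{-(2\rho,\eta)}k_{-2\eta}.\tag{8}$$

Suppose a generic central element $\sum c_\lambda z_\lambda$ lies in $U_{\mathbb A}$. For $\lambda$ maximal with $c_\lambda\neq0$, the coefficient of $k_{-2\lambda}$ shows that $c_\lambda\in\mathbb A$. By induction all $c_\lambda$ lie in $\mathbb A$. So by (F3) the $z_\lambda$ span $Z_{\rm Har}$.

The Weyl characters are a basis of the ring $\mathbb C[P]^W$ of ordinary invariants. Hence (8) shows that $\iota$ is injective on $Z_{\rm Har}$ and that
$$\mathbb C[P]^W\to Z_{\rm Har},\qquad \operatorname{ch}M(\lambda)\mapsto z_\lambda\tag{9}$$
is an algebra isomorphism. Both $\operatorname{ch}M$ and $z_M$ are additive on exact sequences. By (F4), the map (9) therefore sends $\operatorname{ch}M$ to $z_M$ for every module $M$.

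**Lemma 4.** *The kernel of $\operatorname{Fr}$ on $L^+$ is spanned by the $x_b$ with $b$ not divisible. The same holds for $L^-$ and the $y_a$.*

*Proof.* All degrees of $L'^+$ lie in $Q'$. So by (2), $\operatorname{Fr}(e_\beta^{(n)})=0$ unless $r_\beta\mid n$. Hence $\operatorname{Fr}(x_b)=0$ unless $b$ is divisible. The number of divisible $b$ with $|b|=\gamma$ is the number of partitions of $\gamma$ into positive roots of $\Delta'$, which is $\dim L'^+_\gamma$. As $\operatorname{Fr}$ is surjective, these $x_b$ map to a basis. The proof for $L^-$ is the same. ∎

**Proof of (B).** By Lemma 4 and (4), each $z_{M'(\lambda')}$ lies in $C$, and hence in $R$. These elements span the image $R_0\subset R$ of $\mathbb C[P']^W$ under (9).

Every dominant weight is uniquely $\lambda'+\lambda$ with $\lambda'\in P'$ dominant and $\lambda\in P_{\rm res}$. The product $\operatorname{ch}M'(\lambda')\operatorname{ch}M(\lambda)$ is $t^{\lambda'+\lambda}$ plus lower terms, so these products form a basis of $\mathbb C[P]^W$. Together with (A), this gives two free modules with the same basis:
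$$Z_{\rm Har}=\bigoplus_{\lambda\in P_{\rm res}}R_0\,z_\lambda,\qquad Z=\bigoplus_{\lambda\in P_{\rm res}}Z_{\rm Fr}\,z_\lambda .$$
Since $z_0=1$, comparing them gives $R=R_0$. Multiplication then sends the $Z_{\rm Fr}$-basis $1\otimes z_\lambda$ of $Z_{\rm Fr}\otimes_RZ_{\rm Har}$ to the $Z_{\rm Fr}$-basis $z_\lambda$ of $Z$. ∎

## 5. The geometric form: proof of (C)

Let $\operatorname{hc}$ be $\iota$ followed by $k_{2\eta}\mapsto t^\eta$. By (8) and (9), it identifies $Z_{\rm Har}$ with the twisted invariants $\mathbb C[H/W]$. Since $\zeta^{(2\rho,Q')}=1$, it identifies $R=R_0$ with the subalgebra $\mathbb C[H'/W]$.

It remains to construct an algebra isomorphism $\Phi:\mathbb C[K]^\Gamma\to Z_{\rm Fr}$ such that, for every regular class function $c$ on $G'$,
$$\Phi(c\circ\kappa)\in R\quad\text{and}\quad\operatorname{hc}\Phi(c\circ\kappa)=c|_{H'}.\tag{10}$$
The map $\Phi$ will be the transpose of $\operatorname{Fr}$, corrected by signs.

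### 5.1 Removing the signs

Recall that $\zeta^{(\mu,\gamma)}=\pm1$ for $\mu\in P$ and $\gamma\in Q'$. Order $I$. Let $\sigma:Q'\times Q'\to\{\pm1\}$ be bimultiplicative, with $\sigma(\alpha_i',\alpha_j')=\zeta^{(\alpha_i',\alpha_j')}$ for $i<j$ and $\sigma(\alpha_i',\alpha_j')=1$ for $i\ge j$. Then
$$\sigma(\gamma,\delta)\sigma(\delta,\gamma)=\zeta^{(\gamma,\delta)},\qquad\sigma(Q'',Q')=\sigma(Q',Q'')=1.\tag{11}$$
The first identity uses $\zeta^{(\alpha_i',\alpha_i')}=\varepsilon_i^2=1$. For the second, either $\ell_i\alpha_i=2\alpha_i'$, or $\ell_i\alpha_i=\alpha_i'$ and $\zeta^{(\alpha_i',Q')}=1$.

Put $\sigma^+=\sigma$ and $\sigma^-(\gamma,\delta)=\sigma(\delta,\gamma)$. Give $L'^\pm$ the new product $x*x'=\sigma^\pm(|x|,|x'|)\,xx'$. For $i\ne j$ and $n=1-(\alpha_i'^\vee,\alpha_j')$ we have
$$\begin{bmatrix}n\\p\end{bmatrix}_{\varepsilon_i}=\varepsilon_i^{p(n-p)}\binom np=\zeta^{p(\alpha_i',\alpha_j')}\binom np,$$
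$$e_i'^{*(n-p)}*e_j'*e_i'^{*p}=\sigma(\alpha_i',\alpha_j')^n\,\zeta^{p(\alpha_i',\alpha_j')}\,e_i'^{\,n-p}e_j'e_i'^{\,p}.$$
So the $e_i'$ satisfy the classical Serre relations for $*$, and likewise the $f_i'$.

Let $X_i,Y_i$ be Chevalley generators of $\operatorname{Lie}G'$. The assignments $X_i\mapsto e_i'$ and $Y_i\mapsto\varepsilon_if_i'$ define surjections $U(\mathfrak n^\pm)\to(L'^\pm,*)$. They are isomorphisms because the graded dimensions agree. Let $\pi:L^\pm\to U(\mathfrak n^\pm)$ be $\operatorname{Fr}$ followed by the inverse isomorphism. Then
$$\pi(xx')=\sigma^\pm(|x|,|x'|)\,\pi(x)\pi(x').$$
Here and below, terms with a degree outside $Q'$ are zero.

**Lemma 5.**

(a) *Let $D_0$ be the coproduct of $U(\mathfrak n^\pm)$. In bidegree $(\gamma,\delta)$ we have $(\pi\otimes\pi)D=\sigma^\pm(\gamma,\delta)\,D_0\pi$.*

(b) *If $x\in L^+$ and $y\in L^-$ have degree $\nu\in Q'$, then*
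$$\sigma(\nu,\nu)\operatorname{tr}\big(\pi(x)\pi(y)\mid V(\lambda)_\eta\big)=\zeta^{(\nu,\eta)}\operatorname{tr}\big(xy\mid M'(\lambda)_\eta\big).$$

*Proof.* (a) We treat $L^+$; for $L^-$, replace $\sigma$ by $\sigma^-$. The elements $e_i$ and $e_i^{(r_i)}$ generate $L^+$, because $e_i^{(n+r_in')}$ is a nonzero multiple of $e_i^n(e_i^{(r_i)})^{n'}$ for $0\le n<r_i$. On $e_i$ both sides vanish. On $e_i^{(r_i)}$ both give $X_i\otimes1+1\otimes X_i$.

Suppose the identity holds for $x$ and $x'$, and evaluate both sides on $xx'$. Take terms of bidegrees $(\gamma,\delta)$ in $D_0\pi(x)$ and $(\gamma',\delta')$ in $D_0\pi(x')$. Their product occurs on the left with the sign
$$\zeta^{(\delta,\gamma')}\,\sigma(\gamma,\gamma')\sigma(\delta,\delta')\,\sigma(\gamma,\delta)\sigma(\gamma',\delta'),$$
and on the right with the sign $\sigma(\gamma+\gamma',\delta+\delta')\,\sigma(\gamma+\delta,\gamma'+\delta')$. These agree by (11).

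(b) For homogeneous $x\in L^+$ and $y\in L^-$, let $\pi(x)$ and $\pi(y)$ act on $M'(\lambda)_\mu$ by
$$\sigma(|x|,\mu-\lambda)\,x\qquad\text{and}\qquad\zeta^{(\lambda,|y|)}\sigma(\mu-\lambda,|y|)\,y.$$
By the product rule for $\pi$, this defines actions of $U(\mathfrak n^+)$ and $U(\mathfrak n^-)$. On $M'(\lambda)_\mu$ we get
$$[X_i,Y_j]=\varepsilon_j\,\zeta^{(\lambda,\alpha_j')}\,\sigma(\alpha_i',\alpha_j')\,\sigma(\alpha_i',\mu-\lambda)\,\sigma(\mu-\lambda,\alpha_j')\,[e_i',f_j'].$$
This vanishes for $i\ne j$. For $i=j$, with $n=\mu_i/r_i$, it equals
$$\varepsilon_i\zeta^{(\mu,\alpha_i')}[n]_{\varepsilon_i}=\varepsilon_i^{n+1}[n]_{\varepsilon_i}=n.$$
By Serre's presentation, $M'(\lambda)$ is now a $\operatorname{Lie}G'$-module. Its character identifies it with $V(\lambda)$. On the weight space of weight $\eta$,
$$\pi(x)\pi(y)=\sigma(\nu,\eta-\nu-\lambda)\,\zeta^{(\lambda,\nu)}\,\sigma(\eta-\lambda,\nu)\,xy=\sigma(\nu,\nu)\,\zeta^{(\nu,\eta)}\,xy .$$
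Taking traces proves (b). ∎

### 5.2 The isomorphism

Identify $\mathbb C[N^\pm]$ with the graded dual of $U(\mathfrak n^\pm)$. For $\varphi\in\mathbb C[N^+]$ and $\psi\in\mathbb C[N^-]$, put
$$F(\varphi)=\sum_b\varphi(\pi x_b)F^b,\qquad E(\psi)=\sum_a\psi(\pi y_a)E^a .$$
These maps are the transposes of $\pi$ with respect to $\tau$. By Lemma 4 they are graded bijections onto the spans of the $F^b$, respectively $E^a$, with divisible exponents. By (F2) and Lemma 5(a),
$$F(\varphi)F(\varphi')=\sigma(|\varphi|,|\varphi'|)F(\varphi\varphi'),\qquad E(\psi)E(\psi')=\sigma(|\psi'|,|\psi|)E(\psi\psi').$$
By Lemma 2, $E(\psi)$ commutes with $F(\varphi)$.

In the coordinates $(u,h,v)$ we have $\mathbb C[K]=\mathbb C[N^+]\otimes\mathbb C[P']\otimes\mathbb C[N^-]$. The $\Gamma$-invariants are spanned by the homogeneous tensors $\varphi\otimes t^\mu\otimes\psi$ with $|\varphi|-|\psi|\in Q''$ and $\mu\in P''$. On these, define
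$$\Phi(\varphi\otimes t^\mu\otimes\psi)=\sigma(|\varphi|,|\varphi|)\;F(\varphi)\,k_{|\varphi|+\mu}\,E(\psi).\tag{12}$$
By (6), $\Phi$ is a linear bijection $\mathbb C[K]^\Gamma\to Z_{\rm Fr}$.

**$\Phi$ is multiplicative.** Take two such tensors, and let $\gamma,\delta,\gamma',\delta'$ be the degrees of $\varphi,\psi,\varphi',\psi'$. The product of their images is $F(\varphi\varphi')\,k_{\gamma+\gamma'+\mu+\mu'}\,E(\psi\psi')$ times
$$\zeta^{-(\gamma+\mu,\gamma')}\,\zeta^{-(\gamma'+\mu',\delta)}\cdot\sigma(\gamma,\gamma)\,\sigma(\gamma',\gamma')\,\sigma(\gamma,\gamma')\,\sigma(\delta',\delta).$$
We have $\mu,\mu'\in P''$, and $\delta\equiv\gamma$, $\delta'\equiv\gamma'$ modulo $Q''$. So the first two factors are the same sign and cancel. By (11), the others multiply to $\sigma(\gamma+\gamma',\gamma+\gamma')$, as required.

**$\Phi$ satisfies (10).** The regular class functions on $G'$ are spanned by the functions $c_\lambda(g)=\operatorname{tr}(g^{-1}\mid V(\lambda))$. Since $\kappa=u^{-1}h^2v^{-1}$,
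$$c_\lambda\circ\kappa=\operatorname{tr}(h^{-2}uv)=\sum_\eta t^{-2\eta}(h)\operatorname{tr}(1_\eta\,uv),$$
where $1_\eta$ is the projection onto $V(\lambda)_\eta$. The function $\operatorname{tr}(1_\eta uv)$ on $N^+\times N^-$ corresponds to the functional $X\otimes Y\mapsto\operatorname{tr}(1_\eta XY)$, which vanishes unless $|X|=|Y|$. Therefore
$$\Phi(c_\lambda\circ\kappa)=\sum_\eta\sum_{|a|=|b|}\sigma(|a|,|a|)\operatorname{tr}\big(\pi(x_b)\pi(y_a)\mid V(\lambda)_\eta\big)\,F^bk_{|a|-2\eta}E^a .$$

Apply Lemma 5(b) and compare with (4). Every weight $\eta$ of $V(\lambda)$ satisfies $\zeta^{(2\rho,\eta)}=\zeta^{(2\rho,\lambda)}$, so
$$\Phi(c_\lambda\circ\kappa)=\zeta^{(2\rho,\lambda)}z_{M'(\lambda)}\in R.$$
By (8), its image under $\operatorname{hc}$ is $\sum_\eta(\dim V(\lambda)_\eta)\,t^{-\eta}=c_\lambda|_{H'}$. This proves (10). The fiber product formula now follows from (B), and the theorem is proved. ∎

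## 6. Remarks

**Remark 1 (the algebra $C$).** The dual Frobenius map of [T] is defined by transposing $\operatorname{Fr}$ on each triangular factor. Its image is therefore
$$C^+\cdot\operatorname{span}\{k_\mu:\mu\in P'\}\cdot S(C^-),$$
where $C^\pm\subset U_\zeta^\pm$ is the annihilator of $\ker\operatorname{Fr}$ and $S$ is the antipode. By Lemma 4, $C^\pm$ is spanned by the monomials with divisible exponents. In degree $\gamma$ of $U^-$, the antipode is the reversal of words, up to a unit and a factor $k_\gamma$. Reversal preserves $\tau$ [Ja, 6.16] and commutes with $\operatorname{Fr}$, so it preserves $C^-$. By Lemma 2 the three factors can be reordered. So the image is our $C$, and $Z_{\rm Fr}$ is the algebra of [T].

**Remark 2 (the group $\Gamma$).** Our $\Gamma$ acts on $K$ by the same automorphisms as the group in [T], except when $d=2$ and $4\mid\ell$. In that case the arXiv text of [T] takes as first factor a group $\mathcal G(\Delta')$ that fixes the generators attached to the long simple roots of $\Delta'$. The corresponding elements $e_i^{r_i}$ anticommute with $k_{\omega_i}$, so they are invariant but not central. The first factor must therefore be the full group of sign changes $\operatorname{Hom}(Q'/2Q',\pm1)$, as it is here. The explicit centrality conditions in [T, §4.5] agree with (6), and statement (B) is unaffected.

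**Remark 3 (the PI degree).** Put $m=\prod_i\ell_i/r_i=|Q'/Q''|=|P'/P''|$. Both $U_\zeta$ and $Z_{\rm Fr}$ are free, with monomial bases, over the central subalgebra generated by the $E_j^\ell,F_j^\ell,k_{\ell\mu}$. By (6), the ratio of their ranks is $\big(\prod_{\beta>0}r_\beta\big)^2\,|Q'/Q''|\,|P/P''|$. By (A), $Z$ has rank $|P/P'|$ over $Z_{\rm Fr}$. Hence $U_\zeta$ has PI degree $m\prod_{\beta>0}r_\beta$, which recovers the formula of [DKP2], [B] and [T].
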